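\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[parfill]{parskip}
\setlist{nosep}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cp}{{\cup}}
\newcommand{\ca}{{\cap}}

\begin{document}

\title[Blocks of cyclotomic periplectic Brauer algebras]{The blocks of the cyclotomic periplectic Brauer algebras and their $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the blocks of the periplectic Brauer algebra, of its $q$-deformation, and of their cyclotomic analogues of every level, over any connected commutative ring. All characteristics and all roots of unity are allowed.
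\end{abstract}

\maketitle

\section{Introduction}

The periplectic Brauer algebra is the diagram algebra which is paired with the periplectic Lie superalgebra by Schur--Weyl duality. It is due to Moon \cite{Moon}, and its diagram calculus to Kujawa and Tharp \cite{KT}. Like the symmetric group algebra, it is the first member of a larger family. It has a $q$-deformation \cite{AGG,RS} and an affine version \cite{CP,BDE}, which was recently quantised by Barbier and Schelstraete \cite{BS}. A polynomial relation of degree $\ell$ on the affine generator leads to the cyclotomic algebras $A_n$ of level $\ell$. For $q=1$ and generic parameters these were studied by Nehme and Stroppel \cite{NS}. Moon's algebra is the case $\ell=1$ and $q=1$.

The earlier block classifications concern level one. Coulembier \cite{Cou} showed that for $q=1$, in characteristic zero or greater than $n$, the blocks are labelled by $2$-cores. Barbier, Cox and De Visscher \cite{BCD} dealt with $q=1$ in every odd characteristic, where all but a few $2$-cores merge into one block. Rui and Song \cite{RS} extended Coulembier's result to the $q$-deformation when the quantum characteristic is greater than $n$, and obtained partial results at the other roots of unity.

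In this paper we classify the blocks of the whole family (Theorem~\ref{main}). We encode the $2$-core of a multipartition by a vector in $\ZZ^\ell$. Two such vectors are joined when they differ by a root of type $C_\ell$ and the parameters satisfy one explicit condition (Definition~\ref{graph}). The blocks are the connected components of the resulting graph. In higher levels the answer takes the form of this graph, while in level one it reduces to a single inequality (Corollary~\ref{levelone}). In particular the description in \cite{BCD} remains true for every odd quantum characteristic, whereas for even quantum characteristic the $2$-cores never merge. This completes the classification begun in \cite{RS}. We also extend the bound in \cite{BCD} for there to be only one block to a sharp bound in every level (Corollary~\ref{oneblock}).

We link standard modules as in \cite{BCD}, by combining dominoes with the blocks of Hecke algebras. The main difficulty is the converse, since in higher levels a block is no longer either principal or attached to a single core. We construct the block idempotents over the generic field and determine the primes which can occur in their denominators. Reduction to codimension one is a known principle in block theory, see \cite{Chl,Thiel}. Here it leaves two combinatorial problems, and we solve both. To apply it we need the algebras to be free over the ring of parameters, which we also prove.

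Section~\ref{algebra} introduces the algebras, and Section~\ref{comb} collects the facts we need about partitions and Hecke algebras. In Section~\ref{standard} we construct the standard modules and compute their weights. Section~\ref{link} defines the graph and shows that its edges stay within blocks. The classification is completed in Section~\ref{blocks}.

\medskip
\emph{The following conventions are used throughout.} We fix $\ell\geq1$ and set
\[
z=q-q^{-1},\qquad [j]=(q^{2j}-1)/z,\qquad \phi(y)=q^2y+q .
\]
We write $R$ for the unique factorisation domain obtained from $\ZZ[q^{\pm1},u_1,\dots,u_\ell]$ by inverting the elements $1+zu_a$, and $K$ for its field of fractions. All rings and fields of coefficients are commutative $R$-algebras, and are indicated by superscripts. Inverting $1+zu_a$ is the usual requirement that the Ariki--Koike parameters be invertible, and is no restriction when $q=1$. A ring is \emph{connected} if it is non-zero and has no idempotents other than $0$ and $1$.

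\section{The cyclotomic periplectic Brauer algebra}\label{algebra}

We use strict monoidal supercategories \cite{BE} whose objects are the natural numbers. Thus odd morphisms placed side by side anticommute. We write $\mathcal C(m,n)$ for the morphisms from $m$ to $n$, and $I$ for the identity of the object $1$. A subscript $i$ on a generator means that there are $i-1$ vertical strands to its left, and as many as are needed to its right.

The \emph{periplectic $q$-Brauer category} $\cB$ over $\ZZ[q^{\pm1}]$ is generated by an even morphism $T\colon2\to2$ and odd morphisms $\cp\colon0\to2$ and $\ca\colon2\to0$, subject to
\begin{equation}\label{relB}
\begin{gathered}
T^2=zT+1,\quad T_1T_2T_1=T_2T_1T_2,\quad \ca_1\cp_2=I,\quad \ca_2\cp_1=-I,\quad \ca\cp=0,\\
T\cp=q\cp,\quad \ca T=-q^{-1}\ca,\quad T_1T_2\cp_1=\cp_2,\quad \ca_2T_1T_2=\ca_1 .
\end{gathered}
\end{equation}
These are the relations of \cite[Section 2]{RS}, together with two consequences proved there. Put $E=\cp\ca$ and $T'=T-zE$. The \emph{affine category} $\cV$ has in addition an even generator $x\colon1\to1$, called a \emph{dot}, with
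\begin{equation}\label{relV}
\begin{gathered}
x_2=T'x_1T+T+q^{-1}E,\\
x_2\cp=\phi(x_1)\cp,\qquad \ca x_1=\ca\phi(x_2),\qquad \ca x_1^j\cp=0\quad(j\geq0).
\end{gathered}
\end{equation}
For $q=1$ this is, up to signs, the affine VW supercategory of \cite{BDE}. The first quantisation of that category, with a basis theorem, is in \cite{BS}. We will not need to compare presentations, as we prove directly what we use.

\begin{definition}
Let $f(y)=\prod_{a=1}^\ell(y-u_a)$, and let $\cA$ be the quotient of $R\otimes\cV$ by the ideal generated by the endomorphisms $f(x_1)$ of all objects $n\geq1$. The \emph{cyclotomic periplectic $q$-Brauer algebra} is $A_n=\cA(n,n)$.
\end{definition}

The category $\cA$ is not monoidal, but the functor $-\otimes I$ is defined on it.

A \emph{drawing} is a composite of morphisms $T_i$, $\cp_i$, $\ca_i$ and $x_i$. A drawing without closed loops determines a \emph{dotted Brauer diagram}, that is, a Brauer diagram with a number of dots on each strand. It is \emph{reduced} if moreover no strand crosses itself and no two strands cross twice. Choose a reduced drawing of each Brauer diagram, and a place for the dots on each strand. We do this so that permutations are drawn without cups or caps, and diagrams with $t$ propagating lines factor through $t$. We call the resulting drawings \emph{standard}.

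\begin{lemma}\label{span}
In $\cB$ and in $\cV$, every drawing with $r$ dots is a linear combination of standard drawings with at most $r$ dots.
\end{lemma}

\begin{proof}
This is the usual straightening argument, compare \cite{BDE,RS}. We use induction on the number of crossings, and then on the number of dots. Modulo earlier terms, and up to units, the relations allow us to slide dots along strands and to perform isotopies and braid moves. These moves connect any two reduced drawings of the same diagram. They take a drawing which is not reduced to one containing a curl, a double crossing or a dotted circle. In the first two cases the relations lower the number of crossings, and in the last case the drawing is zero.
\end{proof}

Rui and Song \cite[Section 4]{RS} proved that $\cB(m,n)$ has dimension $(m+n-1)!!$ over $\mathbb C(q)$ when $m+n$ is even. So the standard drawings form a basis of $\cB(m,n)$ over $\ZZ[q^{\pm1}]$. For $q=1$ we recover the category of \cite{KT}, in which a drawing without loops equals its Brauer diagram up to sign.

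Jucys--Murphy elements for $\cB$ appear in \cite{Cou,RS}. We use the normalisation
\[
L_1=0,\qquad L_{j+1}=T_j'L_jT_j+T_j+q^{-1}E_j .
\]

\begin{lemma}\label{JM}
For each $N\geq0$ there is a functor $\Phi_N\colon\cV\to\cB$ which adds $N$ strands on the left of $T_i$, $\cp_i$ and $\ca_i$, and sends $x_i$ to $L_{N+i}$.
\end{lemma}

\begin{proof}
Put $B_n=T_1\cdots T_n$ and $B_n'=T_n'\cdots T_1'$, and let $X_j=1+zL_j$. As $T'T=1+zT+zq^{-1}E$, we have $X_{j+1}=T_j'X_jT_j$ and so $X_{n+1}=B_n'B_n$. By \eqref{relB}, every $g\in\cB(m,n)$ satisfies
\begin{equation}\label{nat1}
B_n(g\otimes I)=(I\otimes g)B_m .
\end{equation}
The relations also give $T_1\cp_2=T_2'\cp_1$ and $\ca_2T_1'=\ca_1T_2$. Iterating these we obtain
\begin{equation}\label{mate}
(B_n\otimes I)\cp_{n+1}=(I\otimes B_n')\cp_1,\qquad \ca_{n+1}(B_n'\otimes I)=\ca_1(I\otimes B_n).
\end{equation}
Hence $B_n'=\ca_1(I\otimes B_n\otimes I)\cp_{n+2}$, and \eqref{nat1} implies
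\begin{equation}\label{nat2}
B_n'(I\otimes g)=(g\otimes I)B_m' .
\end{equation}
Therefore $X_{n+1}(g\otimes I)=(g\otimes I)X_{m+1}$, which is the interchange law for dots.

Using \eqref{mate}, and \eqref{nat2} with $g=B_n'$, we find
\[
X_{n+2}\cp_{n+1}=qB_{n+1}'(I\otimes B_n')\cp_1=q(B_n'\otimes I)(I\otimes B_n')T_1'\cp_1=q^2X_{n+1}\cp_{n+1}.
\]
Similarly \eqref{mate}, and \eqref{nat1} with $g=B_n$, give
\begin{align*}
\ca_{n+1}X_{n+2}&=-q^{-1}\ca_1(I\otimes B_n)B_{n+1}\\
&=-q^{-1}\ca_1T_1(I\otimes B_n)(B_n\otimes I)=q^{-2}\ca_{n+1}X_{n+1}.
\end{align*}
Evaluating $\ca_{n+1}X_{n+1}^jX_{n+2}\cp_{n+1}$ in two ways now shows that $q^2-q^{-2}$ annihilates $\ca_{n+1}X_{n+1}^{j+1}\cp_{n+1}$. The morphism spaces of $\cB$ are torsion free and $1+z\phi(y)=q^2(1+zy)$, so all the relations \eqref{relV} follow.
\end{proof}

For $\ell=1$ and $u_1=0$ the functor $\Phi_0$ identifies $\cA$ with $\cB$. In this case $A_n$ is the algebra of \cite{AGG,RS}, and for $q=1$ it is the algebra of \cite{Moon,Cou,BCD}.

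\begin{proposition}\label{anybasis}
Any family consisting of one loop-free drawing of each dotted Brauer diagram from $m$ to $n$ is a basis of $\cV^K(m,n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{span} and counting, it is enough to show for each $N$ that the members with at most $N$ dots are linearly independent. We apply $\Phi_N$. The images lie in a free $\ZZ[q^{\pm1}]$-module, so we may check their independence at $q=1$. We do so by a leading term argument like that of \cite{Naz}.

At $q=1$ we have $L_j=\sum_{i<j}\bigl((i,j)\pm\overline{(i,j)}\bigr)$, where $\overline{(i,j)}$ has a cup and a cap joining $i$ to $j$. Call the $N$ new strands \emph{auxiliary}. A drawing with $r$ dots is sent to a signed sum of Brauer diagrams, in each of which at most $r$ auxiliary strands have ceased to be vertical. This number equals $r$ exactly when the dots choose distinct auxiliary values of $i$.

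In such a term, join the top and the bottom node of each of these $r$ auxiliary positions. This recovers the original Brauer diagram, with each strand passing through one auxiliary position for each of its dots. The order and the direction of these passages record the summand chosen for each dot. So these terms are distinct, and each of them determines the dotted diagram. A linear relation is now ruled out by considering its members with the most dots.
\end{proof}

\begin{proposition}\label{lower}
The dimension of $\cA^K(0,2m)$ is at least $\ell^m(2m-1)!!$.
\end{proposition}

\begin{proof}
We work in $\cV^K$. For a polynomial $g$ put $\cp^g=g(x_1)\cp$. These elements make up $\cV^K(0,2)$, and every morphism $2\to0$ annihilates them. If $T\cp^g=q\cp^g$, then applying the first relation in \eqref{relV} to $\cp^g$ gives $Tx_1\cp^g=qx_1\cp^g$. So $T$ acts as $q$ on $\cV^K(0,2)$. By Lemma~\ref{span}, the space $U$ of all $\cp^g$ with $f\mid g$ is therefore stable under $\cV^K(2,2)$.

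For each perfect matching $D$ of $2m$ points, choose a word $T_D$ in $T_2,\dots,T_{2m-1}$ such that $T_D(\cp\otimes\dots\otimes\cp)$ is a drawing of $D$. By Proposition~\ref{anybasis} the elements
\[
T_D(\cp^{g_1}\otimes\dots\otimes\cp^{g_m}),
\]
with each $g_i$ a monomial, form a basis of $\cV^K(0,2m)$. Let $M$ be the span of all elements of this shape in which some polynomial $g_i$ is divisible by $f$. It has codimension $\ell^m(2m-1)!!$.

As $x_1$ commutes with $T_D$, we have $f(x_1)\cV^K(0,2m)\subseteq\cV^K(2,2m)U$. This holds for every $m$, so the kernel of $\cV^K(0,2m)\to\cA^K(0,2m)$ is contained in $\cV^K(2,2m)U$. By Proposition~\ref{anybasis} again, $\cV^K(2,2m)$ is spanned by morphisms factoring through $0$ and morphisms
\[
T_D(\cp^{g_1}\otimes\dots\otimes h\otimes\dots\otimes\cp^{g_m}),
\]
with $h\in\cV^K(2,2)$ in place of one of the cups. The former annihilate $U$ and the latter send it into $M$. Hence the kernel is contained in $M$.
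\end{proof}

\section{Partition combinatorics and cyclotomic Hecke algebras}\label{comb}

\subsection*{Partition combinatorics}
The box in row $i$ and column $j$ of a partition has \emph{content} $j-i$. A partition $\lambda$ is determined by its set of \emph{beads} $\{\lambda_i-i+1:i\geq1\}$, and we call the other integers \emph{gaps}. Moving a bead from $i$ to a gap $j>i$ adds a rim hook with contents $i,\dots,j-1$. If $\chi_\lambda=\sum v^c$ is the generating function of the contents, then a move from $i$ to $j$ changes $\chi_\lambda$ by $(v^j-v^i)/(v-1)$, whether or not $j>i$.

Removing as many dominoes as possible from $\lambda$ leaves its \emph{$2$-core}, which is a staircase $\rho_r=(r,r-1,\dots,1)$. The integer $\chi_\lambda(-1)$ depends only on the $2$-core, and takes the values $0,1,-1,2,-2,\dots$ on $\rho_0,\rho_1,\rho_2,\dots$. We write $\rho(k)$ for the staircase on which it equals $k$, and put $\chi_k=\chi_{\rho(k)}$. This staircase has size $2k^2-k$. Its beads are the even integers up to $-2k$ and the odd integers up to $2k-1$.

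Set $m(k,1)=2k$ and $m(k,-1)=1-2k$. If $m=m(k,\sigma)$, then $(-1)^m=\sigma$. Moreover $-m$ is the largest bead of $\rho(k)$ of its parity, and $m+1$ is the smallest gap of its parity. Moving the one to the other gives $\rho(k+\sigma)$, so
\begin{equation}\label{step}
\chi_{k+\sigma}-\chi_k=\frac{v^{m+1}-v^{-m}}{v-1},\qquad |\rho(k+\sigma)|-|\rho(k)|=2m+1 .
\end{equation}

Let $\Lambda_n$ be the set of multipartitions $\lambda=(\lambda^{(1)},\dots,\lambda^{(\ell)})$ of sizes $n,n-2,\dots$. The \emph{core} of $\lambda$ is the vector $\kappa(\lambda)\in\ZZ^\ell$ with entries $\chi_{\lambda^{(a)}}(-1)$. For $\kappa\in\ZZ^\ell$ put
\[
|\kappa|=\sum_a(2\kappa_a^2-\kappa_a),\qquad w(\kappa)=\tfrac12(n-|\kappa|).
\]
Thus $\kappa$ is the core of an element of $\Lambda_n$ if and only if $w(\kappa)$ is a non-negative integer.

A box of content $c$ in component $a$ has \emph{label} $(a,c)$ and \emph{residue} $\res(a,c)=\phi^c(u_a)=q^{2c}u_a+[c]$. We have
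\begin{equation}\label{diff}
\begin{aligned}
\res(a,c+j)-\res(a,c)&=q^{2c}[j](1+zu_a),\\
\res(a,c)-\res(b,c+d)&=q^{2c}\bigl(u_a-\phi^d(u_b)\bigr).
\end{aligned}
\end{equation}
In particular, distinct labels have distinct residues in $K$.

A \emph{path} of length $n$ to $\lambda$ is a sequence of $n$ steps from the empty multipartition to $\lambda$, each adding or removing a box. A step which adds a box with label $(a,c)$ has \emph{left} and \emph{right label} $(a,c)$. A step which removes it has left label $(a,c+1)$ and right label $(a,c-1)$. For either kind of label,
\begin{equation}\label{sign}
\kappa(\lambda)_a=\sum_{\text{steps with label }(a,c)}(-1)^c .
\end{equation}
Taking residues gives the \emph{left} and \emph{right residue sequences} of the path.

\subsection*{Cyclotomic Hecke algebras}
Let $H_t$ be the cyclotomic Hecke algebra over $R$ in the presentation of Hu and Mathas \cite{HM}. It is generated by the Hecke algebra of $\mathfrak S_t$, with $T_i^2=zT_i+1$, and by commuting elements $x_1,\dots,x_t$. The remaining relations are $f(x_1)=0$, $x_{i+1}=T_ix_iT_i+T_i$, and $T_ix_j=x_jT_i$ for $j\neq i,i+1$. We need the following facts, for which see \cite[Section 1]{Mathas}.
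\begin{enumerate}[label=(H\arabic*)]
\item $H_t$ is free of rank $\ell^tt!$ over $R$, and free of rank $\ell t$ over $H_{t-1}$ on either side. It is cellular, with left and right cell modules $S^\lambda$ and $S^{\lambda,\op}$ indexed by the multipartitions of $t$.
\item Over $K$ the algebra $H_t$ is split semisimple and the $S^\lambda$ are its simple modules. The restriction of $S^\lambda$ to $H_{t-1}$ is the direct sum of the $S^\nu$ with $\nu$ obtained by removing a box. On $S^\nu$ the element $x_t$ acts by the residue of that box. The same holds for right modules.
\item Over any field, if $\lambda$ and $\mu$ have the same multiset of residues, then $S^\lambda$ and $S^\mu$ belong to the same block. This is due to Lyle and Mathas \cite{LM} for $q^2\neq1$, and to Brundan \cite{Bru} for $q^2=1$.
\end{enumerate}

\section{Standard modules and their weights}\label{standard}

Let $J_t$ be the ideal of $\cA$ spanned by the morphisms which factor through an object $s\leq t$. Put
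\[
V(n,t)=\cA(t,n)/J_{t-1},\qquad V^{\op}(n,t)=\cA(n,t)/J_{t-1}.
\]
By Lemma~\ref{span} and \eqref{relV}, the algebra $V(t,t)$ is a quotient of $H_t$. So $V(n,t)$ is a right $H_t$-module and $V^{\op}(n,t)$ is a left one. Let $N(n,t)$ be the number of ways to join $n-t$ out of $n$ points in pairs, and give each pair one of $\ell$ colours.

\begin{proposition}\label{free}
The $H_t$-modules $V(n,t)$ and $V^{\op}(n,t)$ are free of rank $N(n,t)$. Composition identifies $V(n,t)\otimes_{H_t}V^{\op}(n,t)$ with the section $J_t/J_{t-1}$ of $A_n$. In particular $A_n$ is free of rank $\ell^n(2n-1)!!$ over $R$.
\end{proposition}

\begin{proof}
For $n\geq1$ the map
\[
\theta\colon\cA(t,n)\to\cA(t+1,n-1),\qquad \theta(g)=\ca_n(g\otimes I),
\]
is bijective, with inverse $h\mapsto\pm(h\otimes I)\cp_{t+1}$. It satisfies
\[
\theta(gh)=\theta(g)(h\otimes I),\qquad \theta((g\otimes I)h)=\pm g\,\theta(h).
\]
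The first formula shows that $\theta(J_{t-1})\subseteq J_t$. The second shows that $\theta^{-1}(J_t)$ is spanned by the morphisms $(g\otimes I)h$ with $g\colon s\to n-1$ and $s\leq t-1$. Those with $s<t-1$ lie in $J_{t-1}$. We obtain an exact sequence of $(A_{n-1},H_t)$-bimodules
\begin{equation}\label{seq}
V(n-1,t-1)\otimes_{H_{t-1}}H_t\longrightarrow V(n,t)\stackrel{\theta}{\longrightarrow}V(n-1,t+1)\longrightarrow0,
\end{equation}
whose first term is zero if $t=0$. Now
\[
N(n,t)=N(n-1,t-1)+\ell(t+1)N(n-1,t+1).
\]
So by (H1) and induction, $V(n,t)$ is generated by $N(n,t)$ elements over $H_t$. Exchanging cups with caps and reversing the order of composition gives the same result for $V^{\op}(n,t)$.

It follows that $\cA(m,n)$, for $m+n$ even, is spanned by products $ghg'$. Here $t$ varies, $g$ and $g'$ lift the generators of $V(n,t)$ and $V^{\op}(m,t)$, and $h$ lifts a basis of $H_t$. The number of these products is
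\[
\sum_tN(n,t)N(m,t)\ell^tt!=\ell^{(m+n)/2}(m+n-1)!!,
\]
as both sides count Brauer diagrams with coloured strands. But $\cA(m,n)\cong\cA(0,m+n)$ by means of $\theta$. By Proposition~\ref{lower} the products are therefore linearly independent, and form a basis. Those with middle object at most $t$ span $J_t$, and all the assertions follow.
\end{proof}

For $\lambda\in\Lambda_n$ of size $t$, define the left and right \emph{standard modules}
\[
W_n(\lambda)=V(n,t)\otimes_{H_t}S^\lambda,\qquad W_n^{\op}(\lambda)=S^{\lambda,\op}\otimes_{H_t}V^{\op}(n,t).
\]
They are free and non-zero over $R$, and a morphism $m\to n$ induces a map $W_m(\lambda)\to W_n(\lambda)$. By Proposition~\ref{free} and (H1), $A_n$ has a chain of ideals with sections
\begin{equation}\label{sections}
W_n(\lambda)\otimes_RW_n^{\op}(\lambda),\qquad\lambda\in\Lambda_n .
\end{equation}
That is, $A_n$ is standardly based in the sense of \cite{DR}. This remains true over any ring of coefficients. A central element $\zeta$ acts on \eqref{sections} both as $\zeta\otimes1$ and as $1\otimes\zeta$. It therefore acts on both factors by the same scalar, which we denote by $\omega_\lambda(\zeta)$.

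A \emph{weight} of a module is a joint generalised eigenvalue of the commuting elements $x_1,\dots,x_n$.

\begin{lemma}\label{weights}
Over $K$, the weights of $W_n(\lambda)$ are the left residue sequences of the paths of length $n$ to $\lambda$. The weights of $W_n^{\op}(\lambda)$ are their right residue sequences.
\end{lemma}

\begin{proof}
Comparing dimensions shows that the first map in \eqref{seq} is injective. Tensor the sequence with $S^\lambda$ and use (H2). The restriction of $W_n(\lambda)$ to $A_{n-1}$ then has a submodule $\bigoplus W_{n-1}(\nu)$, where $\nu$ is $\lambda$ with a box removed. The quotient is $\bigoplus W_{n-1}(\nu)$, where $\nu\in\Lambda_{n-1}$ is $\lambda$ with a box added. The interchange law and \eqref{relV} give
\[
x_n(g\otimes I)=(g\otimes I)x_t,\qquad \theta(x_ng)=\theta(g)\phi(x_{t+1}).
\]
So if the box in question has label $(a,c)$, then $x_n$ acts by $\res(a,c)$ in the first case and by $\res(a,c+1)$ in the second. The result follows by induction on $n$. For right modules we use $x_2\cp=\phi(x_1)\cp$, which replaces $\phi$ by $\phi^{-1}$.
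\end{proof}

\section{Linking standard modules}\label{link}

Let $\varepsilon_1,\dots,\varepsilon_\ell$ be the standard basis of $\ZZ^\ell$.

\begin{definition}\label{graph}
For a ring $\cO$, let $\Gamma_n(\cO)$ be the graph whose vertices are the $\kappa\in\ZZ^\ell$ with $w(\kappa)\in\ZZ_{\geq0}$. Two vertices $\kappa$ and $\kappa'$ are joined in either of the following cases.
\begin{enumerate}[label=(\roman*)]
\item There are $a\neq b$ and $d\in\ZZ$ with $|d|\leq w(\kappa)+w(\kappa')$ such that
\[
\kappa-\kappa'=\pm\bigl(\varepsilon_a-(-1)^d\varepsilon_b\bigr)
\]
and $u_a-q^{2d}u_b-[d]$ is not a unit in $\cO$.
\item We have $\kappa-\kappa'=\pm2\varepsilon_a$ for some $a$, and there is an odd positive integer $e\leq w(\kappa)+w(\kappa')+2$ such that $[e]$ is not a unit in $\cO$.
\end{enumerate}
\end{definition}

For example, take $\ell=2$, $q=1$ and $n$ even. Then $(0,0)$ and $(1,1)$ are joined over a field exactly when $u_1-u_2$ is the image of an odd integer $d$ with $|d|<n$.

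Suppose that $\kappa-\kappa'=\pm2\varepsilon_a$, and that $\rho(\kappa_a)=\rho_r$ is larger than $\rho(\kappa'_a)$. This is equivalent to $r\geq2$ and $\kappa'=\kappa+2(-1)^r\varepsilon_a$. Then $w(\kappa')=w(\kappa)+2r-3$, so the inequality in (ii) reads
\begin{equation}\label{typeii}
e\leq2w(\kappa)+2r-1 .
\end{equation}
In level one the right-hand side equals $n-\binom{r-1}{2}$.

For a field $F$, we say that $\lambda,\mu\in\Lambda_n$ are \emph{linked} if $\omega_\lambda$ and $\omega_\mu$ agree on all central idempotents of $A_n^F$. The next result extends \cite[Propositions 8.2 and 8.4]{BCD}. In level one and characteristic zero, part (1) goes back to \cite[Proposition 7.2.6]{Cou}.

\begin{proposition}\label{basiclinks}
Over any field $F$, two elements $\lambda,\mu\in\Lambda_n$ are linked if
\begin{enumerate}
\item they have the same core, or
\item they have the same multiset of residues in $F$.
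\end{enumerate}
\end{proposition}

\begin{proof}
In (1) we may suppose that $\mu$ is obtained from $\lambda$ by adding a domino. In both cases we may suppose that $t=|\mu|\geq1$. By \eqref{relB} there are $g\colon t\to n$ and $h\colon n\to t$ with $hg=1$. If $\zeta$ is a central idempotent of $A_n^F$, then $h\zeta g$ is a central idempotent of $A_t^F$, and it acts on $W_t(\nu)$ by $\omega_\nu(\zeta)$ for all $\nu\in\Lambda_t$. So we may assume that $n=|\mu|$. Part (2) now follows from (H3), on passing to the quotient $H_n$.

For (1) we first work over $K$. Let $Y\subseteq W_n(\lambda)$ be the submodule annihilated by all morphisms $n\to n-2$. It is annihilated by $J_{n-1}$, and so is a semisimple $H_n$-module. Composition gives a pairing between $W_n^{\op}(\lambda)$ and $W_n(\lambda)$, whose kernel in $W_n(\lambda)$ is $Y$. Hence every weight of $W_n(\lambda)/Y$ is a weight of $W_n^{\op}(\lambda)$.

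Suppose that the domino is horizontal, with labels $(a,c)$ and $(a,c+1)$. Build $\lambda$ box by box, then add the first box of the domino and remove it again. The left labels of this path are those of the boxes of $\lambda$, followed by $(a,c)$ and $(a,c+1)$.

We claim that this is not the sequence of right labels of any path to $\lambda$. Such a path would have exactly one removal. By comparing multisets of labels, the box removed would have label $(a,c+1)$, so that step would have right label $(a,c)$. The last step would therefore add a box with label $(a,c+1)$, and $\lambda^{(a)}$ would have a bead at $c+2$. But $c+2$ is a gap, as the domino can be added. This proves the claim.

By Lemma~\ref{weights} the corresponding weight occurs in $Y$. The only simple $H_n$-module with this weight is $S^\mu=W_n(\mu)$, so there is a non-zero homomorphism $W_n(\mu)\to W_n(\lambda)$ over $K$. Homomorphisms are the solutions of a system of linear equations defined over $R$, so there is also a non-zero one over $F$. Thus $\omega_\lambda=\omega_\mu$.

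For a vertical domino, with labels $(a,c)$ and $(a,c-1)$, we exchange left and right. The same argument applies because $c-1$ is now a bead of $\lambda^{(a)}$, so that no box with label $(a,c-1)$ is removable.
\end{proof}

\begin{proposition}\label{edges}
Let $F$ be a field, and let $\kappa$ and $\kappa'$ be joined in $\Gamma_n(F)$. Then there are $\lambda,\mu\in\Lambda_n$ with cores $\kappa$ and $\kappa'$ which have the same multiset of residues in $F$.
\end{proposition}

\begin{proof}
For an edge of type (i), write $\kappa=\nu+\sigma\varepsilon_a$ and $\kappa'=\nu+\tau\varepsilon_b$ with $\sigma\tau=(-1)^d$. Put $m=m(\nu_a,\sigma)$ and $m'=m(\nu_b,\tau)$, so that $m+d\equiv m'\pmod2$, and let
\[
i=\min(d-m,-m'),\qquad j=\max(d+m,m')+1 .
\]
Start from the multipartition with components $\rho(\nu_1),\dots,\rho(\nu_\ell)$. Its component $a$ has a bead at $i-d$ and a gap at $j-d$. Its component $b$ has a bead at $i$ and a gap at $j$. Let $\lambda$ be obtained by moving the first of these beads to its gap, and $\mu$ by moving the second.

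The cores of $\lambda$ and $\mu$ are $\kappa$ and $\kappa'$. They have the same residues, since $\res(a,c)=\res(b,c+d)$ in $F$. By \eqref{step} their common size is
\begin{align*}
|\nu|+j-i&=|\nu|+1+\max\bigl(2m,\,2m',\,m+m'+|d|\bigr)\\
&=\max\bigl(|\kappa|,\,|\kappa'|,\,n-w(\kappa)-w(\kappa')+|d|\bigr)\leq n .
\end{align*}

For an edge of type (ii) we use the notation of \eqref{typeii}, and alter only component $a$ of the staircases given by $\kappa$. The beads of $\rho_r$ are $r,r-2,\dots$ and $-r-1,-r-3,\dots$. Put $j=\max(r,e-r+1)$, which has the parity of $r$, and obtain $\lambda$ by moving the bead at $r$ to $j$. Then $\lambda$ has core $\kappa$, and $|\lambda|=|\kappa|+j-r\leq n$ by \eqref{typeii}.

The integers $j-e$ and $r-2+e$ are distinct gaps of $\lambda^{(a)}$. Obtain $\mu$ from $\lambda$ by moving the bead at $j$ to $j-e$, and the bead at $r-2$ to $r-2+e$. Its core is $\kappa+2(-1)^r\varepsilon_a=\kappa'$. We have removed one rim $e$-hook and added another. As $[e]=0$ in $F$, the multiset of residues is unchanged.
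\end{proof}

\section{The blocks}\label{blocks}

By \eqref{sections} and Lemma~\ref{weights}, the weights of $A_n^K$ are the left residue sequences of all paths of length $n$. Each weight determines its sequence of labels, and hence by \eqref{sign} a vertex $\kappa$. Let $\zeta_\kappa\in K[x_1,\dots,x_n]\subseteq A_n^K$ be the idempotent which projects onto the weights belonging to $\kappa$. These idempotents are orthogonal with sum $1$.

\begin{lemma}\label{generic}
The idempotent $\zeta_\kappa$ is central. The scalar $\omega_\lambda(\zeta_\kappa)$ is $1$ if $\kappa(\lambda)=\kappa$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{weights} and \eqref{sign}, $\zeta_\kappa$ acts by the stated scalar on both $W_n(\lambda)$ and $W_n^{\op}(\lambda)$. For $\kappa\neq\kappa'$ the projection $y\mapsto\zeta_\kappa y\zeta_{\kappa'}$ therefore vanishes on every section \eqref{sections}. Hence $\zeta_\kappa A_n^K\zeta_{\kappa'}=0$.
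\end{proof}

The next proposition will control the denominators of these idempotents. Its first case uses an idea from \cite[Section 8]{BCD}, that residues determine contents when few contents occur.

\begin{proposition}\label{codimone}
Let $\pi$ be a prime element of $R$, and let $F$ be the field of fractions of $R/\pi R$. Suppose that two paths of length $n$, to $\lambda$ and to $\mu$, have the same left residue sequence in $F$. Then $\kappa(\lambda)$ and $\kappa(\mu)$ lie in the same connected component of $\Gamma_n(F)$.
\end{proposition}

\begin{proof}
All labels in this proof are left labels. By \eqref{diff}, the differences of residues are, up to units, the elements $[j]$ and the elements $u_a-\phi^d(u_b)$ with $a<b$. The latter are pairwise non-associate primes, and divide no non-zero $[j]$. If $\pi$ divides no non-zero difference, then the two paths have the same labels and $\kappa(\lambda)=\kappa(\mu)$. Two cases remain.

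\emph{Case 1: $\pi$ divides $[e]$, with $e>0$ minimal.} Two labels have the same residue if and only if they have the same component and their contents agree modulo $e$. If $e$ is even, then $\kappa(\lambda)=\kappa(\mu)$ by \eqref{sign}. So let $e$ be odd.

Suppose first that $\ell=1$ and $\kappa(\lambda)\neq\kappa(\mu)$. The first label of a path is $0$, and each later label is within one of an earlier label. So the labels of each path form an interval containing $0$. If one path missed a class modulo $e$, then so would the other. Both intervals would then lie between the same two consecutive members of that class, and the paths would have the same labels, a contradiction. So each path has at least $e$ distinct labels.

Let $\rho_r$ be the $2$-core of $\lambda$ or of $\mu$, and suppose that $r\geq2$. Every box of $\rho_r$ is added at some step, and these boxes have only $2r-1$ distinct contents. Hence
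\[
e\leq n-|\rho_r|+2r-1=n-\tbinom{r-1}{2}.
\]
This inequality persists for all smaller $r\geq2$. By \eqref{typeii}, both cores are connected to $\rho_0$ if $n$ is even, and to $\rho_1$ if $n$ is odd.

For general $\ell$, the two paths make the same number $n_a$ of steps in component $a$. By the above, $\kappa(\lambda)_a$ and $\kappa(\mu)_a$ are connected in the level one graph for $n_a$. We change the coordinates one at a time. Each remaining component $b$ has a staircase of size at most $n_b$, and of the same parity as $n_b$. These components contribute a non-negative integer to $w$, so every edge that we use is an edge of $\Gamma_n(F)$.

\emph{Case 2: $\pi=u_a-\phi^d(u_b)$.} The only coincidences of residues are $\res(a,c)=\res(b,c+d)$. So the paths have the same labels outside the components $a$ and $b$. They also give the same Laurent polynomial
\[
\chi=\sum_{\text{steps with label }(a,c)}v^{c+d}+\sum_{\text{steps with label }(b,c)}v^c .
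\]
Evaluating at $v=-1$ shows that, after exchanging $\lambda$ and $\mu$ if necessary, $\kappa(\mu)=\kappa^s$ for some $s\geq0$, where
\[
\kappa^j=\kappa(\lambda)+j\bigl(\varepsilon_a-(-1)^d\varepsilon_b\bigr).
\]
Define Laurent polynomials
\[
P_j=\bigl(\chi-v^d\chi_{\kappa^j_a}-\chi_{\kappa^j_b}\bigr)/(1+v).
\]
Adding and later removing a box contributes two consecutive labels to a path, and so does each domino outside the $2$-core of its endpoint. Hence $P_0$ and $P_s$ have non-negative coefficients. By \eqref{step},
\[
\chi_{k+1}-2\chi_k+\chi_{k-1}=(1+v)(v^{2k-1}+v^{-2k}),
\]
so each coefficient of $P_j$ is a concave function of $j$. Therefore $P_j$ has non-negative coefficients for all $0\leq j\leq s$. As in Case 1, the other components make $w(\kappa^j)-P_j(1)$ a non-negative integer. In particular each of these $\kappa^j$ is a vertex.

For $0\leq j<s$ write $\kappa^{j+1}=\nu+\varepsilon_a$ and $\kappa^j=\nu+(-1)^d\varepsilon_b$. Put $m=m(\nu_a,1)$ and $m'=m(\nu_b,(-1)^d)$. By \eqref{step},
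\[
P_j-P_{j+1}=\frac{v^{d+m+1}-v^{m'+1}}{v^2-1}+\frac{v^{-m'}-v^{d-m}}{v^2-1}.
\]
The two summands are Laurent polynomials whose exponents have opposite parities. So the absolute values of the coefficients add up to
\[
\tfrac12|d+m-m'|+\tfrac12|d-m+m'|\geq|d| .
\]
It follows that $|d|\leq P_j(1)+P_{j+1}(1)\leq w(\kappa^j)+w(\kappa^{j+1})$. Thus $\kappa^j$ and $\kappa^{j+1}$ are joined by an edge of type (i).
\end{proof}

\begin{proposition}\label{integral}
Let $\cO$ be a ring, and let $\Sigma$ be the set of elements of $R$ which become units in $\cO$. If $C$ is a connected component of $\Gamma_n(\cO)$, then $\zeta_C=\sum_{\kappa\in C}\zeta_\kappa$ lies in $\Sigma^{-1}A_n$.
\end{proposition}

\begin{proof}
As $A_n$ is free over the unique factorisation domain $R$, it is enough to show that $\zeta_C\in R_{(\pi)}\otimes A_n$ for each prime $\pi\notin\Sigma$. Let $F$ be the residue field at $\pi$. No multiple of $\pi$ is a unit in $\cO$, so each edge of $\Gamma_n(F)$ is an edge of $\Gamma_n(\cO)$. By Proposition~\ref{codimone}, no weight belonging to $C$ is congruent modulo $\pi$ to a weight not belonging to $C$.

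For a weight $\mathbf r$, let $\mathfrak m_{\mathbf r}$ be the ideal $(y_1-r_1,\dots,y_n-r_n)$ of $R_{(\pi)}[y_1,\dots,y_n]$. Incongruent weights give coprime ideals. So for any $M$ there is a polynomial which is $1$ modulo $\mathfrak m_{\mathbf r}^M$ for all $\mathbf r$ belonging to $C$, and $0$ modulo $\mathfrak m_{\mathbf r}^M$ for all other weights. For large $M$, its value at $x_1,\dots,x_n$ is $\zeta_C$.
\end{proof}

\begin{theorem}\label{main}
Let $\cO$ be a connected commutative ring, with elements $q,u_1,\dots,u_\ell$ such that $q$ and all $1+(q-q^{-1})u_a$ are units. The block decomposition of $A_n^\cO$ is
\[
A_n^\cO=\bigoplus_C\zeta_CA_n^\cO,
\]
where $C$ runs over the connected components of $\Gamma_n(\cO)$. The standard module $W_n(\lambda)$ belongs to the block of the component containing $\kappa(\lambda)$.

If $\cO$ is a field, then lying in the same block is the equivalence relation on $\Lambda_n$ generated by having the same core and having the same multiset of residues.
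\end{theorem}

\begin{proof}
By Lemma~\ref{generic} and Proposition~\ref{integral}, the $\zeta_C$ specialise to orthogonal central idempotents of $A_n^\cO$ with sum $1$. They act on the standard modules as stated, and in particular are non-zero.

Let $\zeta$ be any central idempotent. As $\cO$ is connected, each $\omega_\lambda(\zeta)$ is $0$ or $1$, and can be computed in any residue field of $\cO$. By Proposition~\ref{basiclinks}(1) it depends only on $\kappa(\lambda)$. Each edge of $\Gamma_n(\cO)$ is an edge of $\Gamma_n(F)$ for some residue field $F$, since a non-unit lies in a maximal ideal. By Propositions~\ref{edges} and \ref{basiclinks}(2), the value of $\omega_\lambda(\zeta)$ is therefore constant on each component $C$.

So one of the idempotents $\zeta\zeta_C$ and $(1-\zeta)\zeta_C$ annihilates every section \eqref{sections}, and is zero. Hence $\zeta_C$ is primitive in the centre. The last assertion follows from Propositions~\ref{basiclinks} and \ref{edges}.
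\end{proof}

\begin{corollary}\label{levelone}
Let $\ell=1$, and let $\cO$ be connected. Let $e^*$ be the least odd positive integer such that $[e^*]$ is not a unit in $\cO$, with $e^*=\infty$ if there is none. For each staircase $\rho_r\in\Lambda_n$ with
\[
r\geq2\qquad\text{and}\qquad n<e^*+\binom{r-1}{2},
\]
the partitions in $\Lambda_n$ with $2$-core $\rho_r$ form a block. All remaining partitions form one further block.
\end{corollary}

\begin{proof}
All edges are of type (ii). By \eqref{typeii}, a vertex $\rho_r$ with $r\geq2$ is joined to a smaller staircase exactly when $n\geq e^*+\binom{r-1}{2}$. The right-hand side increases with $r$. So the vertices satisfying this inequality are connected to whichever of $\rho_0$ and $\rho_1$ lies in $\Lambda_n$, and the other vertices with $r\geq2$ are isolated.
\end{proof}

Over a field, the \emph{quantum characteristic} is the least $e>0$ with $[e]=0$, or $\infty$. If it is odd then $e^*=e$, and otherwise $e^*=\infty$. So the blocks are given by $2$-cores for every $n$ when $e$ is even, which includes the case $q=1$ in characteristic $2$. For $q=1$ in odd characteristic $p$ we recover \cite[Theorem 8.10]{BCD}. Indeed $n$ and $|\rho_r|$ have the same parity, so our inequality is equivalent to $|\rho_r|+p-2r>n$, and this forces $2r-1<p$. Over $\ZZ$ we have $e^*=3$, and the periplectic Brauer algebra is indecomposable.

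\begin{corollary}\label{oneblock}
Let $F$ be a field of odd quantum characteristic $e$, and suppose that $u_a=\phi^{s_a}(u_1)$ for some integers $s_a$. If
\[
n>\ell(e^2-1)/8,
\]
then $A_n^F$ has only one block. If all the $u_a$ are equal and $n=\ell(e^2-1)/8\geq2$, then it has more than one.
\end{corollary}

\begin{proof}
Write $e=2m+1$, so that $|\rho_m|=(e^2-1)/8$, and let $n>\ell|\rho_m|$. Consider a vertex $\kappa$ whose largest staircase is $\rho_r$, with $r\geq2$. If $r>m$, then \eqref{typeii} holds. If $r\leq m$, then $2w(\kappa)>|\rho_m|-|\rho_r|\geq2(m-r)$, and again \eqref{typeii} holds. So every vertex is connected to one in $\{0,1\}^\ell$. This settles the case $\ell=1$.

Let $\ell\geq2$. For any $a\neq b$, the equation $u_a=\phi^d(u_b)$ has an odd solution with $|d|\leq e$ and an even solution with $|d|\leq e-1$. A vertex $\kappa\in\{0,1\}^\ell$ has $2w(\kappa)>\ell(|\rho_m|-1)\geq2(m-1)$, so $w(\kappa)\geq m$. We can therefore replace two entries $1$ by $0$ along an edge of type (i). For odd $n$ we can also join $\varepsilon_a$ to $\varepsilon_b$. Hence the graph is connected.

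Finally, suppose that the $u_a$ are equal and $n=\ell|\rho_m|$. The vertex $\kappa$ with all staircases equal to $\rho_m$ has $w(\kappa)=0$. By \eqref{typeii} it lies on no edge of type (ii). An edge of type (i) with $d$ even would increase $|\kappa|$ by $4$, which is impossible. One with $d$ odd would need $|d|\geq e$, whereas $w(\kappa')\leq2m-1$. So $\kappa$ is isolated, and it is not the only vertex when $n\geq2$.
\end{proof}

\end{document}
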